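\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\title{Torsion of $\Q$-curves over number fields of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the torsion groups of $\Q$-curves over quartic and sextic fields, and find all quadratic $\Q$-curves with a point of order $14$ or $15$. For every even $d$ we determine, outside an explicit set of primes of density $1/512$, which primes are orders of points on $\Q$-curves in degree $d$. For even $d\geq 8$, every such order is at most $3d+1$.
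\end{abstract}
\maketitle

\section{Introduction}

By Merel's theorem \cite{merel}, only finitely many groups occur as torsion groups of elliptic curves over number fields of a given degree $d$. Mazur \cite{mazur1} found the list for $d=1$, and it is now known for all $d\leq 6$ (see \cite{naj6}). It is natural to ask which of these groups come from $\Q$-curves, the elliptic curves that are $\Qbar$-isogenous to each of their Galois conjugates. We count curves with complex multiplication (CM) as $\Q$-curves, and write $\cC_n$ for the cyclic group of order $n$.

Le Fourn and Najman \cite{lfn} answered this question for $d=2$. They showed that every quadratic torsion group other than $\cC_{11}$ occurs, and that $\cC_{14}$ and $\cC_{15}$ are the only ones occurring finitely often. They did not determine the curves with these two groups. Earlier, Sairaiji and Yamauchi \cite{ST} had bounded the torsion primes of central $\Q$-curves over polyquadratic fields. Cremona and Najman \cite{cn} and Novak \cite{novak} then settled all odd prime degrees; see also \cite{bn}. They use the fact that in odd degree a non-CM $\Q$-curve is isogenous to a curve with rational $j$-invariant, and this fails in even degree. For $d=4$ and $d=6$ the classifications we know of concern subfamilies: curves defined over $\Q$ \cite{gn,ag}, CM curves \cite{clark} and, for $d=4$, curves with rational $j$-invariant \cite{hamada}.

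In this paper we treat all $\Q$-curves. Our first result completes the classification for $d\leq 7$.

\begin{tm}\label{tm:groups}
The torsion groups of $\Q$-curves over quartic fields are exactly the $35$ groups
\begin{align*}
&\cC_n, \text{ where } n=1,\ldots,10,\ 12,\ldots,18,\ 20,21,24,\\
&\cC_2\times\cC_{2n}, \text{ where } n=1,\ldots,9,\\
&\cC_3\times\cC_3,\ \ \cC_3\times\cC_6,\ \ \cC_4\times\cC_4,\ \ \cC_4\times\cC_8,\ \ \cC_5\times\cC_5,\ \ \cC_6\times\cC_6.
\end{align*}
The torsion groups of $\Q$-curves over sextic fields are exactly the $37$ groups
\begin{align*}
&\cC_n, \text{ where } n=1,\ldots,10,\ 12,\ldots,16,\ 18,19,21,26,28,30,37,\\
&\cC_2\times\cC_{2n}, \text{ where } n=1,\ldots,7,\ 9,\\
&\cC_3\times\cC_{3n}, \text{ where } n=1,\ldots,4,\\
&\cC_4\times\cC_4,\ \ \cC_4\times\cC_{12},\ \ \cC_6\times\cC_6.
\end{align*}
\end{tm}

For $d=2$ we replace the finiteness statement of \cite{lfn} by a complete list.

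\begin{tm}\label{tm:quad}
Up to isomorphism of pairs $(E,K)$, there are exactly three $\Q$-curves over quadratic fields with a point of order $14$ or $15$:
\begin{align*}
\cC_{14}:\ & y^2+(2+\sqrt{-7})xy+(5+\sqrt{-7})y=x^3+(5+\sqrt{-7})x^2 &&\text{over }\Q(\sqrt{-7}),\\
\cC_{15}:\ & y^2+xy+y=x^3+x^2-3x+1 &&\text{over }\Q(\sqrt{5}),\\
\cC_{15}:\ & y^2+xy+y=x^3+x^2+22x-9 &&\text{over }\Q(\sqrt{-15}).
\end{align*}
\end{tm}

The absence of $\cC_{11}$ is the first case of a statement about every even degree.

\begin{tm}\label{tm:primes}
Let $d$ be even and let $p$ be a prime. If a $\Q$-curve over a number field $K$ of degree $d$ has a $K$-point of order $p$, then one of the following holds:
\begin{itemize}
\item[(i)] $p-1$ divides $2d$ or $3d$;
\item[(ii)] $p=13$, or $p=17$ and $4\mid d$, or $p=37$ and $6\mid d$.
\end{itemize}
Conversely, if \textup{(i)} or \textup{(ii)} holds then such a $\Q$-curve exists, except possibly when $p$ is inert in all nine imaginary quadratic fields of class number one.
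\end{tm}

In particular $p\leq 3d+1$ unless $(d,p)$ is $(2,13)$, $(4,17)$ or $(6,37)$, and this bound is attained whenever $3d+1$ is prime. For curves defined over $\Q$, results of this kind are due to Lozano-Robledo \cite{loz} and to Gonz\'alez-Jim\'enez and Najman \cite{gn}.

\begin{remark}
The primes left out of the converse have density $1/512$, and the least one is $3167$. For them (i) says that $p-1\mid d$. So Theorem \ref{tm:primes} gives the exact set of torsion primes for each even $d<3166$. We do not decide the remaining cases. Excluding $d=p-1$ for such a prime would show that $X_0^+(p)$ has no non-cuspidal rational point. We also do not decide which groups in Theorem \ref{tm:groups} occur infinitely often.
\end{remark}

Theorem \ref{tm:primes} is proved in Section \ref{sec:primes}, Theorem \ref{tm:quad} in Section \ref{sec:quad}, and Theorem \ref{tm:groups} in Sections \ref{sec:quartic} and \ref{sec:sextic}.

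The proofs use Elkies' action of $\Gal(\Qbar/\Q)$ on the isogeny trees of a $\Q$-curve \cite{elkies}, and Mazur's analysis of isogeny characters and formal immersions \cite{mazur2}. Mazur's method was adapted to quadratic $\Q$-curves by Ellenberg \cite{ellenberg} and Le Fourn \cite{lf}. It works in every degree because, at a multiplicative prime, the conjugates of a central $\Q$-curve have $j$-invariants of pairwise distinct valuations. One conjugate therefore dominates the trace.

\section{Definitions and results from other papers}\label{sec:2}

Ranks and torsion groups of specific elliptic curves over $\Q$ are taken from Cremona's tables \cite{cremona}. We begin with the known classifications.

\begin{tm}\label{tm:all}
\begin{itemize}
\item[(a)] \cite{kam,km} Over a field of degree at most $2$, a torsion point on an elliptic curve has order at most $18$, and the torsion group has order at most $24$.
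\item[(b)] \cite{dn} The torsion groups of elliptic curves over quartic fields are the $35$ groups of Theorem \ref{tm:groups} and $\cC_{11}$, $\cC_{22}$, $\cC_3\times\cC_9$.
\item[(c)] \cite{naj6} Over sextic fields they are the $37$ groups of Theorem \ref{tm:groups}, the groups $\cC_n$ for $n=11,17,20,22,24,25,27$, the groups $\cC_2\times\cC_n$ for $n=16,20,24$, and $\cC_4\times\cC_8$.
\end{itemize}
\end{tm}

\begin{tm}\label{tm:sub}
\begin{itemize}
\item[(a)] \cite{gn,hamada} Each of the $35$ quartic groups other than $\cC_{14}$, $\cC_{18}$, $\cC_2\times\cC_{14}$, $\cC_2\times\cC_{18}$ occurs for a curve with rational $j$-invariant.
\item[(b)] \cite{ag,naj6} Each of the $37$ sextic groups other than $\cC_{19}$, $\cC_{26}$, $\cC_{28}$ occurs for a curve with rational $j$-invariant.
\item[(c)] \cite[Section 4]{clark} The torsion groups of CM curves in degrees $4$ and $6$ lie in the respective lists of Theorem \ref{tm:groups}. In degree $6$ they include $\cC_{19}$ and $\cC_{26}$.
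\item[(d)] \cite{najman} The last two curves of Theorem \ref{tm:quad} are the only base changes from $\Q$ to a quadratic field with a point of order $15$. Some curve over $\Q$ has torsion $\cC_2\times\cC_{14}$ over a cubic field.
\end{itemize}
\end{tm}

Let $\mathcal N\subset\GL_2(\Z/4\Z)$ be the normalizer of a Sylow $3$-subgroup. It has index $4$, and its modular curve is given by $j=-4z^3(z+8)$. Suppose $E/\Q$ has $j(E)\neq0$ and no rational point of order $2$. By \cite{dd}, its mod $4$ representation is surjective unless $\pm\Delta$ is a square or $j(E)$ has this form with $z\in\Q$. The two fibre products below were studied over $\Q$ in \cite{dgj}.

\begin{lemma}\label{lem:level4}
Let $j=-4z^3(z+8)$ be a non-CM $j$-invariant.
\begin{itemize}
\item[(a)] If $j=(h+27)(h+3)^3/h$, with $z,h$ both in $\Q(i)$ or both in $\Q(\sqrt2)$, then $j=109503/64$ or $j=-35937/4$.
\item[(b)] If $j=(h^2+10h+5)^3/h$ with $z,h\in\Q$, then $h=-20$ or $h=-25/4$.
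\end{itemize}
\end{lemma}
\begin{proof}
(a) With $m=-(h+3)/z$ we get $4h^2+(m^4-32m+12)h+27m^4=0$. The discriminant is $(m^2+2m-2)^2(m^4-4m^3+16m^2-120m+36)$, so this curve is birational to $y^2=x^3+x^2+16x+180$, of conductor $48$. That curve and its twists by $-1$ and $2$ have rank $0$, and it has $8$ points over each of $\F_5$ and $\F_7$. Hence its only points over $\Q(i)$ or $\Q(\sqrt2)$ are the eight rational points above $m=0,\infty,-3,6$. They give $j=\infty,\,0,\,-12288000$ and the two stated values.

(b) Put $m=-(h^2+10h+5)/z$, $x=(m^2+2m-4)/(m-h-1)-1$ and $y=2m-3x-1$. This is a birational map to $y^2=x^3+13x+34$, of conductor $80$. Its four rational points give $h=0,\infty,-20,-25/4$.
\end{proof}

We write $G_K=\Gal(\Qbar/K)$. When a prime $p$ is fixed, $\chi$ is the $p$-adic cyclotomic character and $\omega$ is its reduction mod $p$.

Let $E$ be a non-CM $\Q$-curve. For $\sigma\in G_\Q$ choose an isogeny $\mu_\sigma:E^\sigma\to E$ and put $\rho_p(\sigma)=\mu_\sigma\circ\sigma\in\GL(V_pE)$. Then $\det\rho_p(\sigma)=\deg(\mu_\sigma)\chi(\sigma)$, and $\rho_p$ is multiplicative up to rational scalars. So it defines a continuous projective representation, which depends only on the isogeny class. In this way $G_\Q$ acts on the tree $\cT_p$ of homothety classes of lattices in $V_pE$. A curve isogenous to $E$ is determined by its vertices in the trees $\cT_p$, compatibly with Galois conjugation. A cyclic subgroup of order $p^n$ corresponds to a path of length $n$ starting at its vertex. We say that a group \emph{fixes} an edge or a path if it fixes each of its vertices.

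Let $\delta(\sigma)$ be the squarefree part of $\deg\mu_\sigma$. It defines a homomorphism $G_\Q\to\Q^\times/\Q^{\times2}$ which depends only on the isogeny class. Throughout the paper $k$ denotes the fixed field of its kernel. It is contained in $\Q(j(E'))$ for every $E'$ isogenous to $E$.

\begin{tm}[Elkies \cite{elkies}; see also {\cite[Appendix]{cn}}]
The isogeny class contains a curve $E_0/k$ for which every $\mu_\sigma$ can be chosen of degree $\delta(\sigma)$. If $p$ divides no $\delta(\sigma)$, then $G_\Q$ fixes the vertex of $E_0$ in $\cT_p$. Otherwise $G_\Q$ preserves an edge at this vertex, and $\sigma$ reverses the edge exactly when $p\mid\delta(\sigma)$.
\end{tm}

We call such a curve $E_0$, and its vertices, \emph{central}. If $E$ is defined over $K$, then $G_K$ fixes the path from $E$ to $E_0$ in each tree. So for any set of primes, a $K$-isogeny supported on that set moves $E$ to the central vertices at those primes.

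\begin{lemma}\label{lem:local}
Let $v$ be a place of $\Qbar$ above $\ell$.
\begin{itemize}
\item[(a)] Suppose $v(j(E))<0$. Then for all $\sigma\in G_\Q$ we have $v(j(E)^\sigma)/v(j(E))\in\delta(\sigma)\Q^{\times2}$. Hence $\ell$ splits completely in $k$, and the $[k:\Q]$ conjugates of $j(E_0)$ have distinct negative valuations.
\item[(b)] Suppose $v(j(E))\geq0$ and $p\neq\ell$. Let $u$ be the ratio of the eigenvalues of $\rho_p(\sigma)$. If $\sigma$ is in the inertia group at $v$, then $u^{12}=1$. If $\sigma$ is a Frobenius element, then $t_\ell=\ell(u+u^{-1})$ is an integer with $|t_\ell|\leq2\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) An isogeny of prime degree $q$ between Tate curves multiplies $v(j)$ by $q^{\pm1}$. This gives the formula. The decomposition group preserves $v$, so $\delta$ is trivial on it.

(b) We may take $E=E_0$. Let $\widetilde E/\overline\F_\ell$ be its good reduction, and let $\sigma$ induce the $n$-th power of Frobenius, with $n\in\{0,1\}$. For all $p\neq\ell$, $\rho_p(\sigma)$ is given by the endomorphism $\widetilde\mu_\sigma\circ\mathrm{Fr}^n$ of $\widetilde E$, which has degree $\ell^n\delta(\sigma)$. If $a$ is its trace, then
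\[
\ell^n(u+u^{-1}+2)=a^2/\delta(\sigma)\in[0,4\ell^n].
\]
It suffices to show that every prime $q\mid\delta(\sigma)$ divides $a$. By compactness, the ratio of the eigenvalues of $\rho_q(\sigma)$ is a $q$-adic unit. This settles $q\neq\ell$. Let $q=\ell$. If $\widetilde E$ were ordinary, then $\rho_\ell(\sigma)$ would preserve the line given by the formal group. Its eigenvalues would lie in $\Q_\ell$ and have equal valuations, whereas its determinant has valuation $1$. So $\widetilde E$ is supersingular, and then an endomorphism of degree divisible by $\ell$ has trace divisible by $\ell$.
\end{proof}

In case (b) we say that $j$ is \emph{integral at} $\ell$. This depends only on $\ell$ and the isogeny class.

Suppose that $G_\Q$ fixes a path of length $n\geq1$ in $\cT_p$. We may choose $E_0$ at its first vertex, so the path is a point $(E_0,C)\in X_0(p^n)(k)$. Its conjugates are obtained from it by isogenies of degree prime to $p$. Dividing the action of $\rho_p$ on $E_0[p^n]/C$ by its action on $C$ gives a character
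\[
\psi:G_\Q\to(\Z/p^n\Z)^\times .
\]
On $G_k$ we have $\psi=\chi\lambda^{-2}$, where $\lambda$ is the character of $C$. In Lemma \ref{lem:local}(b), $t_\ell\equiv\ell(\psi(\sigma)+\psi(\sigma)^{-1})\pmod{p^n}$. If $n=1$ and $E(K)$ has a point of order $p$, then the semisimplification of $E_0[p]$ over $K$ is a quadratic twist of $1\oplus\omega$. In that case we orient the edge so that $\psi=\omega$ on $G_K$.

\section{The prime orders of torsion points}\label{sec:primes}

We start with the case in which no edge is fixed. Define $\bar\rho:G_\Q\to\PGL_2(\F_p)$ as follows. If $G_\Q$ fixes the central vertex, $\bar\rho$ is the reduction of $\rho_p$ there. Otherwise we conjugate $\rho_p$ by $\mathrm{diag}(1,\sqrt p)$, in a basis adapted to the reversed edge, rescale, and reduce mod $\sqrt p$. The image then lies in the normalizer of a split Cartan subgroup, but not in the Cartan subgroup.

\begin{lemma}\label{lem:index}
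Let $E/K$ be a non-CM $\Q$-curve with a $K$-point of prime order $p\geq5$, and suppose that $G_\Q$ fixes no edge of $\cT_p$. Put $G=\bar\rho(G_\Q)$, $H=\bar\rho(G_K)$ and $c=[\F_p^\times:\omega(\ker\bar\rho)]$. Then $H$ lies in a Borel subgroup, $H\neq G$, $c\leq3$, and
\[
[G:H]\cdot\frac{p-1}{c}\quad\text{divides}\quad[K:\Q].
\]
\end{lemma}
\begin{proof}
The group $G_K$ fixes an edge at the central vertex, which gives the assertions about $H$. Let $\Gamma=\ker\bar\rho$. For $\sigma\in G_K$ the ratio of the eigenvalues of $\bar\rho(\sigma)$ is $\omega(\sigma)^{\pm1}$, so $\omega$ is trivial on $\Gamma\cap G_K$. The divisibility follows from $[K:\Q]=[G:H][\Gamma:\Gamma\cap G_K]$.

Finally, $c$ divides $p-1$ and is the order of a cyclic quotient of $G$. By Dickson's classification, $G$ contains $\PSL_2(\F_p)$, or is cyclic of order dividing $p+1$, or is dihedral, $A_4$, $S_4$ or $A_5$. Hence $c\leq 3$.
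\end{proof}

\begin{proposition}\label{prop:primes}
Let $E$ be a non-CM $\Q$-curve over a field $K$ of even degree $d$, with a $K$-point of prime order $p$. Then \textup{(i)} or \textup{(ii)} of Theorem \ref{tm:primes} holds.
\end{proposition}
\begin{proof}
Suppose neither holds. Then $p\geq11$ and $p\neq13$. By Lemma \ref{lem:index}, $G_\Q$ fixes an edge $(E_0,C)$. The character $\eps=\psi\omega^{-1}$ is trivial on $G_K$, so its order divides $d$. In particular,
\begin{equation}\label{eq:small}
4\nmid\operatorname{ord}\eps\ \text{ if }p=17,\qquad 3\nmid\operatorname{ord}\eps\ \text{ if }p=19\text{ or }37 .
\end{equation}
We first determine $\psi^{12}$, and then restrict $p$ by using the primes $2$, $3$ and $5$. We call $C$ \emph{toric} at a prime if it is the subgroup $\mu_p$ of a Tate curve there, or if the prime is $p$, the reduction is potentially ordinary, and $C$ reduces to zero.

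\medskip
{\sc Claim 1:} One of the following holds.
\begin{itemize}
\item[(a)] $E_0$ is not potentially supersingular at $p$, and $\psi^{12}=\omega^{\pm12}$. The sign is $-$ exactly when $C$ is toric at $p$, and it is $+$ if $p\in\{17,19,37\}$.
\item[(b)] $\psi^{12}=\omega^{\pm4}$, $p\equiv17\pmod{24}$ and $p\neq17$.
\item[(c)] $\psi^{12}=\omega^{-8}$ and $p\equiv11\pmod{30}$.
\end{itemize}

The polyquadratic field $k$ embeds in $F_0=\Q_p^{\mathrm{nr}}(\sqrt p)$. Let $e\in\{2,4,6\}$ be least such that $E_0$ is semistable over the extension $F_1/F_0$ of degree $e$. By \cite{to}, or by Tate uniformization, $\lambda$ restricts over $F_1$ to $\theta^r$ with $0\leq r\leq2e$, where $\theta$ is the fundamental character of level one. In the supersingular case $0<r<2e$. Otherwise $r=2e$ if $C$ is toric and $r=0$ if it is not.

Let $\tau$ be in the inertia group at $p$. Then $\tau^2\in G_k$, so $\eps(\tau)^2=\lambda(\tau^2)^{-2}$. Also $\theta(\tau^{2e})=\omega(\tau)$. Therefore
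\[
\eps(\tau)^e=\omega(\tau)^{-r}.
\]
So $r$ is even and $(p-1)/\gcd(r,p-1)$ divides $d$. The character $\psi^{12}$ is unramified outside $p$, by Lemma \ref{lem:local} and Tate uniformization. Hence $\psi^{12}=\omega^{12-12r/e}$.

If $r=0$ or $r=2e$ we obtain (a). Its last assertion holds because $\eps^{12}=\omega^{-24}$ contradicts \eqref{eq:small}.

Now let $0<r<2e$. If $\gcd(r,p-1)=2$ then (i) holds, so $e\neq2$. If $e=4$, then $1728$ is supersingular, so $p\equiv3\pmod4$ and the gcd is $6$. As $(p-1)/6$ is odd and $d$ is even, (i) holds again. Thus $e=6$, so $0$ is supersingular and $p\equiv2\pmod3$. If $r=10$ we obtain (c). If $r=4$ or $r=8$, then the odd part of $p-1$ divides the even number $d$, so $p\equiv1\pmod8$. The value $p=17$ contradicts \eqref{eq:small}, since $\eps^6\neq1$. This gives (b).

\medskip
For a prime $\ell\neq p$ let $u_\ell=\psi(\mathrm{Frob}_\ell)^{\pm1}$, with the sign that appears in Claim 1. Then $u_\ell^{12}$ equals $\ell^{12}$, $\ell^4$, $\ell^8$ in cases (a), (b), (c) respectively.

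\medskip
{\sc Claim 2:} We have $p\in\{241,409\}$ in case (a), $p=257$ in case (b), and $p=41$ in case (c).

Suppose first that $j$ is integral at $2$. Then $t\equiv2(u_2+u_2^{-1})\pmod p$ for an integer $t$ with $|t|\leq4$. In case (a), $u_2=2\zeta$ with $\zeta^{12}=1$, so $t\equiv4\zeta+\zeta^{-1}$. Taking norms gives the following table.
\[
\begin{array}{c|c|c}
\text{order of }\zeta & p\text{ divides} & \text{absolute values}\\\hline
1,\,2 & t\pm5 & 1,\ldots,9\\
4 & t^2+9 & 9,10,13,18,25\\
3,\,6 & t^2\pm5t+13 & 7,9,13,19,27,37,49\\
12 & (t^2-8)^2-17(t^2-8)+241 & 169,225,325,409,441
\end{array}
\]
For $p=19$ and $p=37$ we have $\zeta=\eps(\mathrm{Frob}_2)$, contradicting \eqref{eq:small}. So $p=409$.

In cases (b) and (c) put $m=t^3-12t\equiv8(u_2^3+u_2^{-3})$, so that $|m|\in\{0,9,11,16\}$. In case (b), $u_2^3=2\zeta$ with $\zeta^4=1$. So $p$ divides $m\pm20$ or $m^2+144\in\{144,225,265,400\}$. In case (c), $u_2^3=4\zeta$ with $\zeta^4=1$. So $p$ divides $m\pm34$ or $m^2+900\in\{900,981,1021,1156\}$. None of these integers has a prime factor allowed by Claim 1.

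Suppose now that $j$ is not integral at $2$. Then $\psi(\mathrm{Frob}_2)$ is $2^{-1}$ if $C$ is toric at $2$, and is $2$ otherwise. By Proposition \ref{prop:mazur}, $p\neq11$, and $u_2=2^{-1}$ in case (a). So in the three cases $p$ divides respectively
\begin{gather*}
2^{24}-1=3^2\cdot5\cdot7\cdot13\cdot17\cdot241,\\
2^{16}-1=3\cdot5\cdot17\cdot257,\qquad 2^{20}-1=3\cdot5^2\cdot11\cdot31\cdot41.
\end{gather*}
If $p=17$ in case (a), then $\eps(\mathrm{Frob}_2)=2^{-2}$ has order $4$, contradicting \eqref{eq:small}. The claim follows.

\medskip
By Proposition \ref{prop:mazur}, $j$ is integral at $3$ and $5$. For each of the four remaining primes we list all possible $u_\ell$ and the resulting residues of $t_\ell$.
\[
\begin{array}{c|c|c|c}
p&\ell&u_\ell&\pm t_\ell \bmod p\\\hline
241&3&3\cdot4^i&10,24,30,54,112,119\\
409&3&3\cdot49^i&10,14,24,83,141,185\\
257&3&110\cdot16^i&38,52\\
41&5&10\cdot9^i&11,15
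\end{array}
\]
Every entry contradicts $|t_\ell|\leq2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:primes}]
The primes $p\leq7$ satisfy (i) and occur over $\Q$, so let $p\geq11$. For necessity, it remains to treat $E/K$ with CM by an order $\mathcal O$ in a field $F$. Let $w=\#\mathcal O^\times$. By \cite[Section 6]{bc}, $p-1$ divides $\frac w2[KF:\Q]$. This gives (i) if $w=2$ or $F\subset K$. Otherwise $\mathcal O$ is maximal, $p$ is unramified in it, and $G_K$ interchanges the $\mathcal O$-stable lines of $E[p]$, if there are any. So the given point generates $E[p]$ over $\mathcal O$. Then $\zeta_p\in KF$, and $p-1\mid2d$.

For the converse, it is enough to find a curve in some degree dividing $d$. In case (ii) we use \cite{lfn} and Theorem \ref{tm:sub}. If $p$ splits in a field of class number one with $w$ units, then $X_1(p)$ has a CM point over the ray class field of a prime above $p$, which has degree $2(p-1)/w$. If $p$ ramifies in such a field, a rational CM point of $X_0(p)$ gives a point of degree dividing $(p-1)/2$. So we obtain the degree $(p-1)/3$ if $p\equiv1\pmod3$, the degree $(p-1)/2$ if $p\equiv1\pmod4$, and the degree $p-1$ unless $p$ is inert in all nine fields. As $d$ is even, this covers (i).
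\end{proof}

\section{The quadratic $\Q$-curves with $\cC_{14}$ and $\cC_{15}$}\label{sec:quad}

We use the classification of rational cyclic isogenies \cite{mazur2,kenku}. No non-CM curve over $\Q$ has one of degree $14$, $30$, $45$ or $75$. The four $j$-invariants with a rational $15$-isogeny have $2$-adic valuations $-1,-3,-5,-15$.

\begin{proof}[Proof of Theorem \ref{tm:quad}]
Let $x=(E,P)\in X_1(N)(K)$, where $N\in\{14,15\}$, $K$ is quadratic and $E$ is a $\Q$-curve. Let $\sigma\in G_\Q$ be nontrivial on $K$.

\medskip
{\sc Claim 1:} $j$ is not integral at $2$. In particular $E$ has no CM.

A point of order $5$ or $7$ excludes additive reduction above $2$. By the Hasse bound, good reduction would force $N=14$, with $2$ inert in $K$ and a supersingular reduction having $7$ points. But a formal group of height $2$ over an unramified extension of $\Z_2$ has no point of order $2$.

\medskip
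{\sc Claim 2:} Either $k=\Q$, or $N=14$ and $\delta(\sigma)=2$.

Suppose $k=K$. By Lemma \ref{lem:local}(a), $x$ and $x^\sigma$ lie in $X_1(N)(\Q_2)$ and reduce to cusps. The cusps over $\F_2$ are the reductions of the rational cusps, which have width $15$ for $N=15$, and width $7$ or $14$ for $N=14$. The curve $X_1(N)$ is an elliptic curve whose rational points are all cusps. Its modular model over $\Z_2$ is smooth for $N=15$, and is regular of type $I_2$ for $N=14$ \cite{dr}. So the smooth locus, which contains the cusps, is the N\'eron model.

The involution $y\mapsto(x+x^\sigma)-y$ of the N\'eron model permutes the rational cusps and sends $x$ to $x^\sigma$. So $x$ and $x^\sigma$ meet their cusps with the same multiplicity. Hence $v(j(E)^\sigma)/v(j(E))$ is a ratio of widths, and Lemma \ref{lem:local}(a) proves the claim.

\medskip
By Lemma \ref{lem:index}, $G_\Q$ fixes an edge of $\cT_7$ if $N=14$, and an edge of $\cT_5$ if $N=15$.

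Let $N=14$. If $k=\Q$, then $E_0$ has a $2$-isogeny over $K$, hence over $\Q$, and we get a rational $14$-isogeny. So $\delta(\sigma)=2$. The fixed edge of $\cT_7$ and the reversed edge of $\cT_2$ give a point $y\in X_0(14)(K)$ with $y^\sigma=w_2y$. Now $w_2$ is translation by a point of order $2$. So $2y$ is rational, and $y$ has finite order. Since $\lambda^2=1$ on $G_K$, the point $y$ lifts to a non-cuspidal torsion point of $X_1(14)(K)$. Such points exist only for $K=\Q(\sqrt{-7})$ \cite[Theorems 15 and 16]{kn}.

Over this field $X_1(14)$ has rank $0$, so it has at most $\#X_1(14)(\F_9)=12$ points. Six of them are cusps, and each curve accounts for three points. So at most two curves over $K$ have a point of order $14$. On the first curve of the theorem, which comes from \cite{ST}, the point $(0,0)$ has order $7$, and there is a point of order $2$ with $x$-coordinate $-(9+5\sqrt{-7})/8$. Its $j$-invariant has valuations $-7$ and $-14$ at the primes above $2$. So this curve and its conjugate are the two curves. The $2$-isogenous curve must then be the conjugate, so they are $\Q$-curves.

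Let $N=15$, so that $k=\Q$. Over $K$, the curve $E$ is isogenous to the twist of $E_0$ by a quadratic character $\eta$. This $\eta$ is the restriction of a character of $G_\Q$ occurring in $E_0[5]$. So the characters $\eta$ and $\eta\omega$ of $G_K$ occurring in $E_0[3]$ are $\sigma$-invariant. If a $G_K$-stable line of $E_0[3]$ is moved by $\sigma$, it follows that $G_K$ acts by scalars. The projective image of $G_\Q$ is then generated by complex conjugation, which fixes a line. In either case $E_0$ has a rational $15$-isogeny.

We claim that $G_K$ and $G_\Q$ fix the same vertices in every $\cT_p$. Otherwise some curve over $\Q$ in the class has two $p$-isogenies that are conjugate over $K$. For $p=2$ the third one is rational, which gives a $30$-isogeny. For odd $p$ the mod $p$ image has order prime to $p$. For $p\geq7$ this contradicts the action of inertia at $2$. For $p=3,5$ it gives a second rational $p$-isogeny, hence one of degree $45$ or $75$ in the class.

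So we may take $j(E_0)=j(E)$, with $\langle P\rangle$ corresponding to a rational subgroup of $E_0$. Then $\eta$ is the restriction of the quadratic character of its subgroup of order $3$. Hence $E$ is a base change from $\Q$, and Theorem \ref{tm:sub}(d) finishes the proof.
\end{proof}

\section{There are no quartic $\Q$-curves with $\cC_3\times\cC_9$ torsion}\label{sec:quartic}

\begin{proposition}\label{prop:39}
If $E$ is a non-CM $\Q$-curve over a quartic field $K$, then $E(K)$ does not contain $\cC_3\times\cC_9$.
\end{proposition}
\begin{proof}
Suppose it does, and let $P\in E(K)$ have order $9$. As $\zeta_3\in K$, the Galois closure $L$ of $K$ has degree $4$ or $8$. Let $S$ be the set of vertices of $\cT_3$ at which $G_L$ acts by scalars mod $3$. These scalars are trivial. The set $S$ is a finite $G_\Q$-stable subtree, and it contains the vertices of $E$ and $E'=E/\langle3P\rangle$.

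Write $g\in G_L$ as $1+3A$. The eigenvalues of $A$ mod $3$ are $0$, on $\langle3P\rangle$, and $(\chi(g)-1)/3$. At a vertex of $S$, the element $g$ acts on a stable cyclic subgroup $C$ of order $9$ by $1+3\alpha$, where $\alpha$ is the eigenvalue of $A$ on $C[3]$.

As $\zeta_9\notin L$, we can choose $g$ with $\chi(g)\not\equiv1\pmod9$. The $A$-stable lattices are then those that split along the eigenlines of $A$. So $S$ is a path, and the two directions along it correspond to the two eigenvalues. Consider a path of length $2$ whose first edge lies in $S$. Its character $\psi$ mod $9$, defined on $G_L$, has $\psi(g)=\chi(g)$ if that edge points in the direction from $E$ to $E'$. It has $\psi(g)=\chi(g)^{-1}\neq\chi(g)$ otherwise. All the $G_\Q$-conjugates of the path of $\langle P\rangle$ have $\psi=\chi$ on $G_L$. So $G_\Q$ preserves the direction of $S$, and therefore fixes $S$.

The $2$-group $\Gal(L/\Q)$ fixes one of the three other neighbours of $E$, and likewise for $E'$. So $G_\Q$ fixes a path of length $3$, and its character $\psi$ mod $27$ is congruent to $\chi$ mod $9$ on $G_L$. Hence $\psi(\mathrm{Frob}_2)\equiv\pm2\pmod9$. If $j$ were integral at $2$, this would give $t_2\equiv\pm5\pmod{27}$, contradicting $|t_2|\leq4$.

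So the conjugates of our point of $X_0(27)(k)$ lie in $X_0(27)(\Q_2)$ and reduce to cusps. Only the cusps $0$ and $\infty$ are defined over $\F_2$, and isogenies of degree prime to $3$ do not interchange them. By Lemma \ref{lem:local}(a), the conjugates meet a single cusp with distinct multiplicities. Since $X_0(27)(\Q)\simeq\cC_3$, this contradicts Lemma \ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:groups} for quartic fields]
No other group occurs, by Theorems \ref{tm:all}(b), \ref{tm:sub}(c) and \ref{tm:primes} and Proposition \ref{prop:39}. By Theorem \ref{tm:sub}(a), four groups remain to be realized. For $n=14,18$ take a quadratic $\Q$-curve with torsion $\cC_n$ \cite{lfn}. Its torsion is still $\cC_n$ over all but finitely many quadratic extensions. Over its $2$-division field the torsion is $\cC_2\times\cC_n$, as this group is maximal in Theorem \ref{tm:all}(b).
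\end{proof}

\section{The torsion of sextic $\Q$-curves}\label{sec:sextic}

In this section $E$ is a non-CM $\Q$-curve over a sextic field $K$. We let $F$ be the quadratic subfield of $K$ if there is one, and $F=\Q$ otherwise. Then $k\subset F$, and $K/F$ has no quadratic subextension.

\begin{lemma}\label{lem:first}
\begin{itemize}
\item[(a)] If $E(K)\supset\cC_3$, then $G_F$ fixes an edge of $\cT_3$ at the central vertex.
\item[(b)] $E(K)$ does not contain $\cC_{25}$.
\item[(c)] If $E(K)$ contains $\cC_{20}$, $\cC_{24}$, $\cC_2\times\cC_{16}$ or $\cC_4\times\cC_8$, then $G_\Q$ fixes the central vertex $v_0$ of $\cT_2$ and permutes its three neighbours transitively.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Among the four edges at this vertex, one is fixed by $G_K$. Its $G_F$-orbit has size $1$ or $3$, so $G_F$ fixes one of the four.

For (b) and (c) we make two observations. First, if $E(K)\supset\cC_5$, then the projective image of $\rho_5$ has order prime to $3$. Otherwise Lemma \ref{lem:index} applies. As $4\nmid6$, it gives $c=2$ and $[G:H]$ odd. Then $\omega^2$ is a nontrivial character of $G$, and it stays nontrivial on $H$. So $H$ contains an element of order $4$, which generates a Sylow $2$-subgroup of $H$, and hence of $G$. By Burnside's normal complement theorem $G$ has a quotient $\cC_4$. None of the groups in the proof of Lemma \ref{lem:index} has one for $p=5$.

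Second, let $N=2^a5^b$, and suppose that the projective image of $\rho_p$ has order prime to $3$ for each $p\mid N$. Move $E$ to the central vertices at all $p\nmid N$. The group $G_k$ acts on the conjugates of the moduli point of $E$, marked with any $K$-points of order dividing $N$, through its image in $\prod_{p\mid N}\GL(V_pE_0)$. This image has order prime to $3$. So the moduli point is defined over $F$.

By Theorem \ref{tm:all}(a) this proves (b). If the conclusion of (c) fails, then the projective image of $\rho_2$ is a pro-$2$ group, and we get the same contradiction except for $\cC_{24}$. In that case we take $N=8$, and obtain a curve $E'/F$ with an $F$-point of order $8$ which is $K$-isogenous to $E$. By (a), $E'[3]$ is reducible over $F$. Its characters are $1$ and $\omega$ over $K$, and hence over $F$. So $E'$ or a $3$-isogenous curve has an $F$-point of order $24$, which is impossible.
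\end{proof}

\subsection{The groups of even order}
Assume we are in the situation of Lemma \ref{lem:first}(c). Let $M$ be the field cut out by the action on the neighbours of $v_0$, and let $L$ be the Galois closure of $K$. As $G_K$ fixes a neighbour, $K$ contains a cubic subfield of $M$. So $\Gal(L/\Q)\subset\cC_2\wr S_3\simeq S_4\times\cC_2$, and $\Gal(L/M)$ is killed by $2$. If $F\neq\Q$, then $L=FM$.

Twist $E_0$ over $K$ so that it is $K$-isogenous to $E$, and put $T=T_2E_0$. We identify elements of $G_K$ with their matrices on $T$. Every $g\in G_K$ satisfies
\begin{equation}\label{eq:det}
\det(1-g)\equiv0\pmod{\#E(K)[2^\infty]}.
\end{equation}
We take $\mu_\sigma$ of degree $\delta(\sigma)$, which is odd, so that $\rho_2(\sigma)\in\GL(T)$.

Let $r\geq1$ be the largest integer such that $G_L$ acts on $T/2^rT$ by scalars. If $G_L$ fixes a vertex at distance $n$ from $v_0$, then by normality it fixes one in each of the three directions, so it is scalar mod $2^n$. Hence its fixed vertices form the ball of radius $r$ around $v_0$.

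Under conjugation by an element of order $3$ we have $\End(T/2T)=\F_4\oplus W$. The summand $W$ is irreducible, its nonzero elements are the three involutions, and its orthogonal complement for the trace form is $\F_4$. An idempotent $\pi$ of rank one has trace $1$ and does not lie in $\F_4$. So, for a subspace $\mathcal B$ that is stable under this conjugation,
\begin{equation}\label{eq:sub}
\tr(\pi\mathcal B)=0\quad\Longrightarrow\quad\mathcal B\subset\F_4\ \text{ and }\ 1\notin\mathcal B .
\end{equation}
For $\sigma\in G_M$ write $\rho_2(\sigma)=1+2A$. The matrices $A$, taken mod $2$ and modulo scalars, form a stable subspace. If it does not contain $W$, then it lies in $\F_4/\F_2$, and the image of $\rho_2$ mod $4$ lies in a conjugate of $\mathcal N$. We then say that $\rho_2$ is \emph{of type} $\mathcal N$.

\begin{lemma}\label{lem:r3}
Suppose that $8$ divides $\#E(K)_{tors}$ and $r\geq3$. Then $F\subset\Q(\sqrt2)$, and the group of scalars by which $G_L$ acts on $T/8T$ is $\{1,5\}$.
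\end{lemma}
\begin{proof}
By \eqref{eq:det} the scalars lie in $\{1,5\}$, so $\zeta_8\in L$. Hence $\Gal(L/\Q)$ is $S_3\times\cC_2$ or $S_4\times\cC_2$. It is generated by its elements of order $3$, its central involution $\tau$, and an involution $s$ that fixes $K$ but not $M$. We lift these elements to $G_\Q$.

Since $s^2$ is scalar mod $8$ and $s$ is not scalar mod $2$, we have $\tr s\equiv0\pmod8$. By \eqref{eq:det}, $\chi(s)\equiv-1\pmod8$. All the quadratic subfields of $L$ lie in $\Q(\zeta_8)$, so $F\subset\Q(\sqrt2)$. Since $\chi$ is surjective, $\chi(\tau)\equiv\pm3\pmod8$.

Suppose that $G_L$ is trivial mod $8$, and put $X=\rho_2(\tau)$. We work mod $8$. We have $X^2=\pm\delta(\tau)$ and $\det X=\delta(\tau)\chi(\tau)$. The commutator of $X$ and $\rho_2(\sigma)$ equals $[\tau,\sigma]\in G_L$ up to a rational scalar, and this scalar is $\pm1$ by comparison of degrees. So $X$ commutes with the lifts of the elements of order $3$, and it commutes or anticommutes with $s$. In the first case $X$ is scalar. In the second case the identity
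\[
Xs+sX=\tr(X)s+\tr(s)X+\tr(Xs)-\tr(X)\tr(s)
\]
gives $\tr X=0$. In both cases $X^2=\pm\det X$. So $\chi(\tau)=\pm1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:32}
$E(K)$ contains neither $\cC_2\times\cC_{16}$ nor $\cC_4\times\cC_8$.
\end{proposition}
\begin{proof}
Otherwise $G_K$ fixes a path of length $5$, so $r\geq3$. By Lemma \ref{lem:r3}, $G_L$ contains an element $g=5+8B$. Then $\det(1-g)\equiv16\pmod{32}$, contradicting \eqref{eq:det}.
\end{proof}

\begin{proposition}\label{prop:24}
$E(K)$ does not contain $\cC_{24}$.
\end{proposition}
\begin{proof}
Suppose it does. Choose a basis $e_1,e_2$ of $T_2E$ such that $e_1/8$ is a $K$-point, and let $\pi$ be the projection onto $e_1$ along $e_2$. Then $\tr(\pi g)\equiv1\pmod8$ for $g\in G_K$. The path of this point has length $3$ and lies in the ball of radius $r$. So $r\geq2$, and the path has a vertex within distance $r-2$ of $v_0$. As $\pi$ preserves the lattices of the path, $R=2^{r-2}\pi$ lies in $\End(T)$. By \eqref{eq:det}, $G_L$ is trivial mod $4$. For $g=\lambda+2^rB\in G_L$, with $\lambda$ a scalar, we have
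\begin{equation}\label{eq:char}
\lambda+4\tr(RB)\equiv1\pmod8 .
\end{equation}
The element $\sigma g\sigma^{-1}$ acts as $\pm\rho_2(\sigma)g\rho_2(\sigma)^{-1}$, and reduction mod $4$ shows that the sign is $+$.

\medskip
{\sc Claim 1:} $\rho_2$ is of type $\mathcal N$. If $r=2$, then $k=F=\Q(i)$.

If $r=2$, take $\lambda=1$. The matrices $B$ mod $2$ form a nonzero $G_\Q$-stable subspace $\mathcal B$. By \eqref{eq:char} and \eqref{eq:sub}, $\mathcal B=\{0,\zeta\}$ with $\zeta\in\F_4\setminus\F_2$. This is not stable under $S_3$, so $M$ is a cyclic cubic field.

Let $r$ be arbitrary. If $\rho_2$ is not of type $\mathcal N$, then some $\sigma\in G_M$ acts up to a scalar as $1+2A$, with $A$ an involution mod $2$. Then $\sigma^2\in G_L$ acts up to a scalar as $1+4(A+1)$ mod $8$. So $r=2$ and $\mathcal B\not\subset\F_4$, a contradiction.

Let $r=2$ again. Complex conjugation lies in $G_M$. If $k=\Q$, then $\rho_2$ sends it to $1-2\pi'$ with $\pi'$ an idempotent of rank one, which has just been excluded. So $k=F\neq\Q$ and $L=FM$. Since $i\in L$, we get $F=\Q(i)$.

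\medskip
{\sc Claim 2:} $r\neq3$.

If $r=3$, then $R=2\pi$ is nilpotent mod $2$. It is nonzero mod $2$ by \eqref{eq:char} and Lemma \ref{lem:r3}. So $R\in1+W$ mod $2$, and its three conjugates have sum $1$. Adding the three conjugates of \eqref{eq:char} gives $\tr B\equiv(\lambda-1)/4\pmod2$. Hence $\det g\equiv\lambda^2+8\tr B\equiv1\pmod{16}$ for all $g\in G_L$. So $\zeta_{16}\in L$, although $\Gal(L/\Q)$ has no quotient $\cC_4$.

\medskip
By Claim 1 and Lemma \ref{lem:r3}, $F$ lies in $\Q(i)$ or $\Q(\sqrt2)$. By Lemmas \ref{lem:first}(a) and \ref{lem:level4}(a), $j(E_0)$ is $109503/64$ or $-35937/4$. So $k=\Q$, and the claims give $r\geq4$. Let $q\in\Q_2$ be the Tate parameter, which has valuation $6$ or $2$. The completion of $L$ above $2$ contains $\zeta_{16}$ and $q^{1/16}$. By Schinzel's theorem on abelian binomials \cite{schinzel}, $x^8-q$ can have abelian Galois group over $\Q_2$ only if $q^2$ is an eighth power in $\Q_2$, which it is not. So $q$ is not an eighth power in $\Q_2(\zeta_{16})$. Hence $32$ divides $[L:\Q]$, which is a divisor of $48$. This is a contradiction.
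\end{proof}

\begin{proposition}\label{prop:20}
$E(K)$ does not contain $\cC_{20}$.
\end{proposition}
\begin{proof}
Suppose it does. Move $E$ to the central vertices at all $p\neq5$, and call the result $E_1$. Then $T_2E_1\simeq T$. By the proof of Lemma \ref{lem:first}, $E_1$ and its point of order $5$ are defined over $F$. Let $t\in F$ be the parameter of its Tate normal form, and put $h=t-t^{-1}-11$. Then
\[
\Delta=t^5(t^2-11t-1)=t^6h,\qquad j(E_1)=(h^2+10h+5)^3/h .
\]
The elliptic curves $Y_\pm:\pm y^2=t(t^2-11t-1)$ have conductors $20$ and $80$. Their only rational points are $O$ and $(0,0)$. Note also that no element of $G_K$ acts on $T$ as $-1$, because $E(K)$ has a point of order $4$.

Suppose $F\neq\Q$, so that $[G_M:G_L]\leq2$. If $r\geq2$, then $\rho_2$ is of type $\mathcal N$. If $r=1$, then the path of the point of order $4$ has midpoint $v_0$, so $M\subset K$. The projection $\pi$ attached to this point as above preserves $T$, and $\tr(\pi B)$ is even for all $1+2B\in G_L$. By \eqref{eq:sub}, applied with conjugation by $G_F$, the representation $\rho_2$ is again of type $\mathcal N$.

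If $M\subset K$, then $\Delta$ is a square in $K$. Otherwise $r\geq2$, and $G_L$ has index $2$ in $G_K$. Then $\chi\equiv1\pmod4$ on $G_L$. Every $s\in G_K\setminus G_L$ has $\tr s\equiv0\pmod 4$, so $\chi(s)\equiv-1\pmod4$ by \eqref{eq:det}. Hence $-\Delta$ is a square in $K$.

As $[K:F]$ is odd, $t$ lifts to a point $Q\in Y_\pm(F)$. The trace of $Q$ is $O$ or $(0,0)$, so the conjugate of $t$ is $t$ or $-1/t$. Thus $h\in\Q$, and Lemma \ref{lem:level4}(b) gives $h=-20$ or $h=-25/4$. Accordingly $F=\Q(\sqrt{85})$ or $F=\Q(\sqrt{17})$. In both cases, at the prime of $F$ above $5$, $t$ is a unit, $j(E_1)$ is integral and $\Delta$ has valuation $2$. So inertia acts on $T$ through a cyclic group of order $6$. Hence some element of $G_F\cap G_M\subset G_K$ acts as $-1$, a contradiction.

Suppose $F=\Q$. Then $\pm\Delta$ is not a square, and $h\neq-20,-25/4$ because $t$ is rational. By Lemma \ref{lem:level4}(b) and \cite{dd}, the $2$-adic image $G$ of $E_1$ surjects onto $\GL_2(\Z/4\Z)$. The commutators of its elements congruent to $1$ mod $2$ topologically generate the kernel of $\SL_2(\Z_2)\to\SL_2(\Z/4\Z)$, and $-1$ is a commutator mod $4$. So $-1\in G$. Hence $-1$ and the image of $G_K$ generate a subgroup of index at most $3$ in $G$. This subgroup fixes $v_0$ and a path of length $2$. So it fixes all the neighbours of $v_0$, or a vertex at distance $2$. Each of these conditions has index $6$ in $\GL_2(\Z/4\Z)$, a contradiction.
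\end{proof}

\subsection{The group $\cC_{27}$}
We will use that the mod $3$ image of an elliptic curve has order prime to $3$ exactly when its discriminant is a cube. For a curve with a rational $3$-isogeny, this happens exactly when it has a second one.

\begin{proposition}\label{prop:27}
$E(K)$ does not contain $\cC_{27}$.
\end{proposition}
\begin{proof}
Suppose that $P\in E(K)$ has order $27$.

\medskip
{\sc Claim 1:} $k\neq\Q$.

For a non-CM curve over $\Q$, the group generated by $-1$ and the $3$-adic image has index at most $36$ in $\GL_2(\Z_3)$ \cite{rszb,bbhjm}. Over $K$ the index is then at most $216$. As in \cite{greenberg}, it does not change under isogeny, because Haar measure on $\GL_2(\Q_3)$ is invariant under conjugation. But for $E/K$ it is at least $324$, the degree of $X_1(27)\to X(1)$.

\medskip
So $k=F$ and $K/k$ is cubic. By Lemma \ref{lem:first}(a), we can twist $E_0/k$ so that the semisimplification of $E_0[3]$ is $1\oplus\omega$. After a further twist by $\omega$ if necessary, $E_0$ is $K$-isogenous to $E$. Let $G\supset H$ be the images of $G_k$ and $G_K$ in $\GL(V_3E_0)$.

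\medskip
{\sc Claim 2:} $k\neq\Q(\zeta_3)$.

Otherwise $j$ is integral at $2$, by Lemma \ref{lem:local}(a). So $E$ has good reduction above $2$, and by the Hasse bound the residue field is $\F_{64}$. Hence $E_0$ has good reduction at $2$, with a Frobenius $\phi$ over $\F_4$ of trace $2$, $-1$ or $-4$. The traces $2$ and $-4$ give $\phi^3=-8$, so that the points over $\F_{64}$ are killed by $9$. Thus the trace is $-1$.

The ring $\Z_3[\phi]$ is then the maximal order of a ramified quadratic extension, so $\phi$ fixes only the two vertices of one edge. The element $\phi^3=4-3\phi$ fixes only the vertices within distance $1$ of that edge. So the edge fixed by $G$ is the middle edge of the path of $\langle P\rangle$, and both of its curves have discriminants that are cubes in $K$.

Write $E_0$ as $y^2+3xy+ty=x^3$ with $t\in k$. The two discriminants are $27t^3(1-t)$ and $27^3t(1-t)^3$, so $t$ and $1-t$ are cubes in $K$. The reduction at $2$ is ordinary, so $j(E_0)=27(9-8t)^3/(t^3(1-t))$ is a unit there. This forces $t\bmod2\in\F_4\setminus\F_2$. So none of $t$, $1-t$, $t/(1-t)$ is a cube in $k$. By Kummer theory $t(1-t)$ is a cube in $k$.

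The curve $y^3=t(1-t)$ has conductor $27$ and nine points over $k$. They have $t\in\{0,1,\infty\}$ or $t^2-t+1=0$. Hence $t$ is a primitive sixth root of unity, and $K=\Q(\zeta_9)$. Reduce at a prime of $K$ with residue field $\F_{19}$ at which $t\equiv8$. The discriminant of $E_0$ reduces to the non-square $-1$, so the number of points is even. It is therefore divisible by $54$, contradicting the Hasse bound.

\medskip
{\sc Claim 3:} The vertices fixed by $G$ form a path of length $2$ which comes from a $k$-point of order $9$, and $H$ fixes an extension of this path at each end.

By Claim 2, $\zeta_3\notin K$. So $G=U\rtimes\langle\iota\rangle$ and $H=U'\rtimes\langle\iota\rangle$, where $U$ is a pro-$3$ group and $\iota$ is an involution of determinant $-1$. The subgroup $U'$ has index at most $3$ in $U$, so it is normal. Choose a basis of $T_3E$ in which $\iota=\mathrm{diag}(1,-1)$, and write $g=\left(\begin{smallmatrix}a_g&b_g\\c_g&d_g\end{smallmatrix}\right)$ for $g\in G$. Since $\iota$ fixes $P$, we have $a_g\equiv1$ and $c_g\equiv0\pmod{27}$ for $g\in H$.

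Let $\mathfrak b$ and $\mathfrak c$ be the fractional ideals generated by the $b_g$ and by the $c_g$, for $g\in G$. Then $G$ spans the order $\left(\begin{smallmatrix}\Z_3&\mathfrak b\\\mathfrak c&\Z_3\end{smallmatrix}\right)$. Write $\mathfrak{bc}=3^n\Z_3$. The vertices fixed by $G$ form a path of length $n\geq1$, with isogeny character $a$ mod $3^n$.

If $n\geq3$, then $a$ mod $27$ is trivial on $H$, so $a\equiv1\pmod9$ on $G$. The second curve of the path then has $\cC_3\times\cC_9$ over $k(\zeta_3)$, contradicting Proposition \ref{prop:39}. So $n\leq2$.

The maps $\beta=b\bmod3\mathfrak b$ and $\gamma=c\bmod3\mathfrak c$ are nonzero homomorphisms from $U$ to groups of order $3$. Since $b_gc_{g'}\equiv0\pmod{27}$ for $g,g'\in H$, one of them vanishes on $U'$. For $u\in U$ and $g\in U'$ we have
\begin{equation}\label{eq:conj}
0\equiv\det(u)(a_{ugu^{-1}}-a_g)=b_uc_gd_u-a_ub_gc_u+b_uc_u(a_g-d_g)\pmod{27}.
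\end{equation}
Mod $3^{n+1}$ this says $\beta(u)\gamma(g)=\gamma(u)\beta(g)$. Hence $U'=\ker\beta=\ker\gamma$, and $H$ fixes an extension of the path at each end.

The involution $\iota$ acts by inversion on $U/U'$ and preserves $\det$. So $\det$ mod $9$, which is nontrivial on $U$, is nontrivial on $U'$. By coprime action, some $g\in U'$ commutes with $\iota$ and has $\det g\not\equiv1\pmod9$. This $g$ is diagonal, and $a_g-d_g$ has valuation $1$. Taking $u\notin U'$ in \eqref{eq:conj} gives $n=2$. Finally, $a$ mod $9$ is trivial on the non-normal subgroup $H$ of index $3$, so it is trivial. This proves the claim.

\medskip
Let $t\in k$ be the usual parameter of this point of $X_1(9)$, and put $f=t^3-6t^2+3t+1$. The two end curves of the path have discriminants
\[
t^9(t-1)^9(t^2-t+1)^3f\qquad\text{and}\qquad t(t-1)(t^2-t+1)^3f^9 .
\]
By Claim 3, $f$ and $t(t-1)$ are cubes in $K$ but not in $k$. So $t$ lifts to a $k$-point on one of the curves
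\[
Z_\pm:\ y^3=t(t-1)f^{\pm1}.
\]
These curves have genus $4$ and good reduction at $2$. Their reductions are trigonal, and hence not hyperelliptic.

Both curves are covered over $\Q$ by $X_1(81)$. Indeed, send $(\mathcal E,Q)\in X_1(81)$ to $(\mathcal E/\langle27Q\rangle,3Q)\in X_1(9)$. Both end curves then have two $3$-isogenies, so $f$ and $t(t-1)$ are cubes in $\Q(X_1(81))$. As $J_1(81)(\Q)$ is finite \cite[Section 3]{dehmz}, the Jacobians of $Z_\pm$ have rank $0$.

If $j$ is integral at $2$, the first end curve has good reduction above $2$, with nine points over $\F_4$. Its Frobenius is $-2$. The Frobenius of $E$ at a prime above $2$ is then $-2$, $4$ or $-8$, and none of these allows a point of order $27$.

So $j$ is not integral at $2$, and $2$ splits in $k$. Our two conjugate points of $Z_\pm(\Q_2)$ reduce to points above $t=0,1,\infty$. These are the reductions of rational points at which $j$ has a pole of order $27$. If the multiplicities of intersection are $n_1$ and $n_2$, then the two valuations of $j$ are $-27n_1$ and $-27n_2$. So $n_1\neq n_2$ by Lemma \ref{lem:local}(a). Apply Lemma \ref{lem:trace} to the embedding of $Z_\pm$ in its Jacobian. It gives a point of $Z_\pm$ mod $2$ at which no regular differential has a simple zero. By Riemann--Roch the reduction is hyperelliptic, a contradiction.
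\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:groups} for sextic fields]
By Theorems \ref{tm:all}(c) and \ref{tm:sub}(c), we must exclude eleven groups for non-CM curves. Theorem \ref{tm:primes} excludes $\cC_{11}$, $\cC_{17}$ and $\cC_{22}$. Lemma \ref{lem:first}(b) and Propositions \ref{prop:32}--\ref{prop:27} exclude the other eight.

By Theorem \ref{tm:sub}, only $\cC_{28}$ remains to be realized. Take a curve over $\Q$ with torsion $\cC_2\times\cC_{14}$ over a cubic field. A $2$-isogenous curve is a $\Q$-curve with a point of order $7$ and a cyclic subgroup of order $4$ over that field. So it has a point of order $28$ over a sextic field, and $\cC_{28}$ is maximal in Theorem \ref{tm:all}(c).
\end{proof}

\appendix
\section{Mazur's method for $\Q$-curves of arbitrary degree}

We prove here the two formal immersion statements used above.

\begin{lemma}\label{lem:trace}
Let $X$ be a smooth proper curve over $\Z_\ell$, and let $\varphi:X\to A$ be a morphism to an abelian scheme. For $1\leq i\leq m$, let $x_i\neq c_i$ be points of $X(\Z_\ell)$ that meet with multiplicity $n_i$, where $1\leq n_1<\cdots<n_m$. Assume that $\varphi$ mod $\ell$ is unramified at $c_1$. Then
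\[
S=\sum_i\bigl(\varphi(x_i)-\varphi(c_i)\bigr)\neq0 .
\]
If $S$ has finite order, then $\ell=2$ and $S$ has order $2$. In that case, if $q$ is a local parameter along $c_1$, every pull-back $(a_1+a_2q+\cdots)dq$ of an invariant differential on $A$ has $a_1\equiv a_2\pmod2$.
\end{lemma}
\begin{proof}
Let $A_n$ be the kernel of $A(\Z_\ell)\to A(\Z/\ell^n\Z)$. The $i$-th term lies in $A_{n_i}$, and the first term does not lie in $A_{n_1+1}$. So $S\in A_{n_1}\setminus A_{n_1+1}$. For odd $\ell$ the group $A_1$ is torsion-free. For $\ell=2$ the group $A_2$ is torsion-free and contains $2A_1$. So if $S$ has finite order, then $\ell=2$, $n_1=1$ and $2S=0$.

The logarithm of $S$ then vanishes, so the integrals of the differential from $c_i$ to $x_i$ have sum $0$. The first integral is $\sum_n a_nq(x_1)^n/n\equiv2(a_1+a_2)\pmod4$. The others are divisible by $4$.
\end{proof}

\begin{proposition}\label{prop:mazur}
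Let $p=11$ or $p\geq17$. Suppose that $G_\Q$ fixes an edge $(E_0,C)$ of $\cT_p$, and that $j$ is not integral at a prime $\ell\neq p$. Then $\ell=2$ and $p\neq11$. If moreover $E_0$ is not potentially supersingular at $p$, then $C$ is toric at exactly one of $2$ and $p$.
\end{proposition}
\begin{proof}
Let $J=J_0(p)$. By Mazur \cite{mazur1}, $J$ has a nonzero quotient of rank $0$, and $J(\Q)_{tors}$ injects into the component group at $p$. Choose a nonzero Hecke operator $\theta$ with $\theta J(\Q)$ finite, which is not divisible by $\ell$ in the Hecke algebra. By duality, $a_1(\theta f)\not\equiv0\pmod\ell$ for some integral cusp form $f$. So $\varphi(x)=\theta[x-\infty]$ is unramified mod $\ell$ at $\infty$. Applying $w_p$ shows the same at $0$.

Let $x_1,\ldots,x_m$ be the conjugates of $(E_0,C)$, where $m=[k:\Q]$. They differ by isogenies of degree prime to $p$. So at a given place either all or none of them have toric $C$. By Lemma \ref{lem:local}(a) they lie in $X_0(p)(\Q_\ell)$ and meet a single cusp $c$ with distinct multiplicities. Here $c=\infty$ if $C$ is toric at $\ell$, and $c=0$ otherwise. The point $S=\theta[\sum_i x_i-mc]$ is rational, and so has finite order. By Lemma \ref{lem:trace}, $\ell=2$ and $S$ has order $2$. Since $J_0(11)(\Q)\simeq\cC_5$, we have $p\neq11$.

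Suppose that $E_0$ is not potentially supersingular at $p$. Then all the $x_i$ specialize to smooth points of one component of $X_0(p)_{\F_p}$ \cite{dr}. It is the component through $\infty$ exactly when $C$ is toric at $p$. If this component contained $c$, then $S$ would lie in the identity component of the N\'eron model at $p$, and so would be $0$. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ag} N. Ad\v zaga, T. Gu\v zvi\'c, \emph{Completing the classification of torsion over sextic fields for elliptic curves defined over $\Q$}, arXiv:2602.14718.
\bibitem{bbhjm} J. S. Balakrishnan, L. A. Betts, D. R. Hast, A. Jha, J. S. M\"uller, \emph{Rational points on the non-split Cartan modular curve of level 27 and quadratic Chabauty over number fields}, arXiv:2501.07833.
\bibitem{bc} A. Bourdon, P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020).
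\bibitem{bn} A. Bourdon, F. Najman, \emph{Sporadic points of odd degree on $X_1(N)$ coming from $\Q$-curves}, arXiv:2107.10909.
\bibitem{clark} P. L. Clark, P. Corn, A. Rice, J. Stankewicz, \emph{Computation on elliptic curves with complex multiplication}, LMS J. Comput. Math. 17 (2014).
\bibitem{cremona} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem{cn} J. E. Cremona, F. Najman, \emph{$\Q$-curves over odd degree number fields}, Res. Number Theory 7 (2021).
\bibitem{dgj} H. B. Daniels, E. Gonz\'alez-Jim\'enez, \emph{Serre's constant of elliptic curves over the rationals}, arXiv:1812.04133.
\bibitem{dr} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{dehmz} M. Derickx, A. Etropolski, M. van Hoeij, J. S. Morrow, D. Zureick-Brown, \emph{Sporadic cubic torsion}, Algebra Number Theory 15 (2021).
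\bibitem{dn} M. Derickx, F. Najman, \emph{Classification of torsion of elliptic curves over quartic fields}, J. Reine Angew. Math. (2025).
\bibitem{dd} T. Dokchitser, V. Dokchitser, \emph{Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. 272 (2012).
\bibitem{elkies} N. D. Elkies, \emph{On elliptic $K$-curves}, Progr. Math. 224, Birkh\"auser, 2004.
\bibitem{ellenberg} J. S. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004).
\bibitem{gn} E. Gonz\'alez-Jim\'enez, F. Najman, \emph{Growth of torsion groups of elliptic curves upon base change}, Math. Comp. 89 (2020).
\bibitem{greenberg} R. Greenberg, \emph{The image of Galois representations attached to elliptic curves with an isogeny}, Amer. J. Math. 134 (2012).
\bibitem{hamada} L. Hamada, \emph{Torsion of elliptic curves over quartic number fields with rational $j$-invariant}, arXiv:2501.00400.
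\bibitem{kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992).
\bibitem{kn} S. Kamienny, F. Najman, \emph{Torsion groups of elliptic curves over quadratic fields}, Acta Arith. 152 (2012).
\bibitem{kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).
\bibitem{km} M. A. Kenku, F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. 109 (1988).
\bibitem{lf} S. Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016).
\bibitem{lfn} S. Le Fourn, F. Najman, \emph{Torsion of $\Q$-curves over quadratic fields}, arXiv:1803.03460.
\bibitem{loz} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. 357 (2013).
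\bibitem{mazur1} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem{mazur2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem{merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).
\bibitem{najman} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. 23 (2016).
\bibitem{naj6} F. Najman, \emph{Classification of torsion of elliptic curves over sextic fields}, arXiv:2611.03933.
\bibitem{novak} I. Novak, \emph{Torsion of $\Q$-curves over number fields of small odd prime degree}, arXiv:2506.00753.
\bibitem{rszb} J. Rouse, A. V. Sutherland, D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma 10 (2022).
\bibitem{ST} F. Sairaiji, T. Yamauchi, \emph{On rational torsion points of central $\Q$-curves}, J. Th\'eor. Nombres Bordeaux 20 (2008).
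\bibitem{schinzel} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. 32 (1977).
\bibitem{to} J. Tate, F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).
\end{thebibliography}

\end{document}
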